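\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Torsional rigidity and moment of inertia]{The sharp range of Saint-Venant's torsion formula on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 49Q10. Secondary 35J25, 35P15, 52A40}
\keywords{Isoperimetric, torsional rigidity, moment of inertia, shape optimization.}

\begin{abstract}
The torsional rigidity $P$, moment of inertia $I$ and area $A$ of a convex plane domain are shown to satisfy $1/45 \leq PI/A^4 < 1/27$. The lower bound is attained only by equilateral triangles, and the upper bound is approached by thin acute isosceles triangles. The two-sided conjecture of Laugesen and Siudeja for the first Dirichlet eigenvalue is also settled: its lower bound is true and its upper bound is false.
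\end{abstract}

\maketitle

\section{\bf Introduction and results}

How much can the elementary geometry of a cross section reveal about the resistance of a beam to twisting? Saint-Venant \cite{SV79} proposed the approximation
\[
P \approx \frac{A^4}{40 I}
\]
for the torsional rigidity $P$, where $A$ is the area of the section and $I$ is its polar moment of inertia about the centroid. With $4\pi^2$ in place of $40$, the formula is exact for every ellipse.

P\'{o}lya and Szeg\H{o} \cite[Chapters I and V]{PS51} gave the formula a rigorous footing by showing that $PI/A^4$ stays between two positive constants on the class of convex domains. Their inclusion method leaves open the problem of finding the best constants. A sharp bound is known within certain families of linear images.

\begin{theorem*}[P\'{o}lya and Schiffer {\cite[Chapter IV]{PS53}}]
A plane domain with rotational symmetry of order at least $3$ minimizes $PI/A^4$ among its nondegenerate linear images.
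\end{theorem*}

In particular, the equilateral triangle is the minimizer among triangles. This paper determines both best constants among all convex domains.

\subsection*{\bf Results for torsional rigidity}

A convex domain means a nonempty, bounded, open, convex set $K \subset \R^2$. Its torsional rigidity and moment of inertia are
\begin{equation} \label{defP}
P(K) = 4 \sup_{0 \neq v \in H^1_0(K)} \frac{\left( \int_K v \right)^2}{\int_K |\nabla v|^2} , \qquad I(K) = \min_{p \in \R^2} \int_K |z-p|^2 \, dz .
\end{equation}

\begin{theorem}[Range of Saint-Venant's formula] \label{main}
Every convex domain satisfies
\[
\frac{1}{45} \leq \frac{PI}{A^4} < \frac{1}{27} .
\]
Equality holds on the left if and only if the domain is an equilateral triangle. The constant on the right is approached by isosceles triangles whose apex angle tends to $0$.
\end{theorem}

Thus the true rigidity of a convex section lies between $8/9$ and $40/27$ times Saint-Venant's value, and neither factor can be improved.

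The expectation that the equilateral triangle should be extremal among convex domains, in problems involving the moment of inertia, goes back to P\'{o}lya \cite{P55,P61}. His conjecture $L^2A \leq 108 I$ for the perimeter $L$ was studied by Gastaldello, Henrot and Lucardesi \cite{GHL23} and has just been proved \cite{E26}. Other recent sharp results on torsion include the polygonal Saint-Venant inequality of Bogosel, Bucur and Fragal\`{a} \cite{BBF26} and Deng's bounds on the product of rigidity and first eigenvalue \cite{D26}. Those results concern different functionals and are not used here.

The upper bound in Theorem~\ref{main} reduces to a one-dimensional inequality (Section~\ref{sec:chords}). The lower bound takes more work. We show that a minimizer exists, and that its optimality forces a certain product of boundary integrals to be large (Section~\ref{sec:minimizer}). The next theorem says that only the equilateral triangle can make the product so large. Throughout the paper, $r$ denotes distance from the origin and
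\[
\psi = 4 - r^2 .
\]

\begin{theorem}[Weighted perimeters] \label{geometric}
Let $K$ be a convex domain that contains the origin and lies in the disk $\{ r<2 \}$. If $\int_K r^2 = A$, then
\begin{equation} \label{geomineq}
F(K) := \left( \int_{\partial K} \psi \, ds \int_{\partial K} \psi^2 \, ds \right)^{\! 1/2} \leq 2\sqrt{45} \left( 3 - \frac{A^2}{45} \right) .
\end{equation}
Equality holds if and only if $K$ is an equilateral triangle inscribed in the circle $\{ r=2 \}$.
\end{theorem}

The proof compares the boundary with a collection of line segments (Section~\ref{sec:straight}), and then estimates an explicit function of two variables (Section~\ref{sec:segments}). That estimate comes down to evaluating elementary functions at finitely many points. The values are listed in Appendix~\ref{app} and can be checked with a calculator.

One consequence of Theorem~\ref{main} is a reverse Saint-Venant inequality.

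\begin{corollary}[Rigidity of linear images] \label{reverse}
Every convex domain has an area-preserving linear image for which $P \geq \sqrt{3} A^2/15$, the value for the equilateral triangle. The inequality can be made strict unless the domain is a triangle.
\end{corollary}

\subsection*{\bf Results for the fundamental tone}

Write $\lambda_1$ for the first Dirichlet eigenvalue of the Laplacian. Laugesen and Siudeja \cite[Conjecture 4.1]{LS11} conjectured that convex domains satisfy
\[
\frac{9\pi^2}{2} < \lambda_1 \frac{A^3}{I} \leq 12\pi^2 ,
\]
where the right side is the common value for rectangles and equilateral triangles.

\begin{theorem}[Fundamental tone] \label{tone}
Every convex domain satisfies $\lambda_1 A^3/I > 9\pi^2/2$, and the constant is best possible. On the other hand, an equilateral triangle with a sufficiently small corner cut off has $\lambda_1 A^3/I > 12\pi^2$.
\end{theorem}

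\section{\bf Open problems}

\subsection*{Centrally symmetric sections}
Neither extremal shape in Theorem~\ref{main} has a center of symmetry. For the square, $PI/A^4$ is approximately $1/42.7$.

\begin{problem}
Does the square minimize $PI/A^4$ among centrally symmetric convex domains?
\end{problem}

\subsection*{The largest fundamental tone}
Removing a small corner from the equilateral triangle leaves $A^4/I$ unchanged to first order in the area removed, while $A^3/I$ increases. This explains why the triangle is extremal for torsion but not for the eigenvalue.

\begin{problem}
Which convex domains maximize $\lambda_1 A^3/I$?
\end{problem}

\section{\bf Inequalities for chord lengths}
\label{sec:chords}

Given a convex domain $K$, let $\ell(x)$ be the length of its vertical chord above $x$. This function is concave on the projection of $K$, and $\int \ell = A$. Let $I_x = \int (x-\overline{x})^2 \ell \, dx$, where $\overline{x}$ is the abscissa of the centroid. Define $I_y$ similarly, so that $I=I_x+I_y$.

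\begin{lemma} \label{chords}
For every convex domain,
\begin{equation} \label{chordineq}
\frac{3}{4\pi^2} \leq \frac{I_x}{A^4} \int \ell^3 \leq \frac{1}{9} \qquad \text{and} \qquad A \, (\sup \ell)^2 \leq 2 \int \ell^3 .
\end{equation}
The value $1/9$ occurs for triangles with a vertical side, and does not occur if $\partial K$ contains no vertical segment.
\end{lemma}

\begin{proof}
The inequalities are unchanged by translating $x$, and by rescaling $x$ and $\ell$ independently.

For the first one, which is a standard inequality of Carlson type, arrange that $\overline{x}=0$, $A=\pi/2$ and $I_x=\pi/8$. Integrating Young's inequality $\ell (1-x^2) \leq \frac{1}{3} \ell^3 + \frac{2}{3} (1-x^2)_+^{3/2}$ gives $\int \ell^3 \geq 3\pi/8$, as required.

For the others, arrange that the projection is $(0,1)$ and $\int \ell = 1$. If $g$ is bounded and concave on $(0,1)$ with supremum $M$, then the length of $\{ g>y \}$ is a concave function of $y<M$. Hence the distribution of $g$ consists of a nondecreasing density on $(-\infty,M)$ and possibly an atom at $M$. We use this fact twice.

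First take $g=\ell$. The function $y^3-M^2y/2$ has integral zero over $[0,M]$ and changes sign once there, from negative to positive. Therefore $\int \ell^3 \geq M^2/2$, which is the last inequality in \eqref{chordineq}.

Next write $\ell=\ell_0+g$, where $\ell_0 = 1+\kappa(x-\frac12)$ is the orthogonal projection of $\ell$ onto the affine functions. Then $g$ is concave with mean zero, and so $M = \sup g \geq 0$. The function $y^3-M^2y$ is odd, and is nonpositive on $[0,M]$ and on $(-\infty,-M]$. Pairing $y$ with $-y$ shows
\[
\int g^3 = \int (g^3-M^2g) \leq 0 .
\]

By the Green representation of a concave function, $\ell$ is an average of the tent functions
\[
\ell_c(x) = 2 \min \Big( \frac{x}{c} , \frac{1-x}{1-c} \Big) , \qquad 0<c<1 ,
\]
and their two affine limits at $c=0,1$, with respect to a probability measure in $c \in [0,1]$. The quantities $\kappa$, $g$ and $\delta = -\int (x-\frac12)^2 g$ depend linearly on $\ell$. For the tent with parameter $c$ one computes
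\[
\kappa = 4c-2 , \quad \delta = \frac{c(1-c)}{6} , \quad \int g^2 = 8\delta , \quad \int \ell^3 = 2 , \quad I_x = \frac{1-c(1-c)}{18} .
\]
Hence in general $|\kappa| \leq 2$, $\delta \geq 0$ and, by Jensen's inequality, $\int g^2 \leq 8\delta$. Now
\[
I_x = \frac{1}{12} - \frac{\kappa^2}{144} - \delta , \qquad \int \ell^3 = 1 + \frac{\kappa^2}{4} - 3\kappa^2 \delta + 3 \int \ell_0 g^2 + \int g^3 .
\]
Since $\ell_0 \leq 1+|\kappa|/2$, it follows that
\[
\int \ell^3 + 36 I_x \leq 4 - 3\delta (2-|\kappa|)^2 \leq 4 .
\]
The arithmetic--geometric mean inequality gives $I_x \int \ell^3 \leq 1/9$.

Equality requires $\int \ell^3=2$ and $I_x=1/18$. The first condition makes $\ell$ a single tent, by strict convexity of the cube, and the second forces $c=0$ or $1$. Those two functions do give equality. Each has a positive limit at one endpoint, which produces a vertical segment in $\partial K$.
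\end{proof}

\section{\bf Properties of a minimizer}
\label{sec:minimizer}

Write $Q=PI/A^4$, which is invariant under similarities. The torsion function $u \in H^1_0(K)$ solves $-\Delta u=1$ and satisfies
\[
\int_K u = \int_K |\nabla u|^2 = P/4 .
\]
For the equilateral triangle inscribed in $\{ r=2 \}$ with a vertex at $(2,0)$, one has $u=(4-3r^2+x^3-3xy^2)/12$, $A=I=3\sqrt{3}$ and $P=9\sqrt{3}/5$. Thus $Q=1/45$.

\begin{lemma}[Existence] \label{existence}
The functional $Q$ attains its minimum among convex domains.
\end{lemma}

\begin{proof}
By \eqref{defP}, the value of $Q$ on the image of $K$ under $(x,y) \mapsto (x,\e y)$ is
\[
Q(K,\e) = \frac{I_x+\e^2 I_y}{A^4} \sup_{0 \neq v \in C_c^\infty(K)} \frac{4 \left( \int_K v \right)^2}{\int_K (\e^2 v_x^2+v_y^2)} .
\]
This formula makes sense also at $\e=0$. It is lower semicontinuous in $(K,\e)$ with respect to Hausdorff convergence of convex domains, because a compact subset of the limit domain eventually lies in the approximating domains.

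Suppose $K$ lies between the graphs of $f_-$ and $f_+$. When $\e=0$ the quotient involves no $x$-derivative, and so by truncation and smoothing we may use $v=(y-f_-)(f_+-y)$. With Lemma~\ref{chords} this yields
\begin{equation} \label{thin}
Q(K,0) \geq \frac{I_x}{3A^4} \int \ell^3 \geq \frac{1}{4\pi^2} > \frac{1}{45} .
\end{equation}

John's theorem says that every convex domain has an affine image lying between the concentric disks of radii $1$ and $2$. By the singular value decomposition, the values of $Q$ along a minimizing sequence therefore have the form $Q(K_j,\e_j)$, with $K_j$ between those disks and $0<\e_j \leq 1$. Pass to a subsequence converging to $(K,\e)$. Then $Q(K,\e) \leq \inf Q \leq 1/45$, and so $\e>0$ by \eqref{thin}.
\end{proof}

\begin{proposition}[Necessary conditions] \label{necessary}
Let $K$ minimize $Q$. Translate and dilate so that its centroid is the origin and $I=A$. Then $K \subset \{ r<2 \}$ and
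\[
F(K) \geq 2\sqrt{45} \left( 3 - \frac{A^2}{45} \right) .
\]
\end{proposition}

\begin{proof}
Suppose $K'=K \cap \{ r<2 \}$ has area $\kappa A$ with $\kappa<1$. Then
\[
I(K') \leq \int_{K'} r^2 < (4\kappa-3)A \leq \kappa^4 A .
\]
Since $P(K') \leq P(K)$, we get $Q(K')<Q(K)$, a contradiction. Hence $K \subset \{ r<2 \}$.

Now let $d$ be the distance to $\partial K$. Put $K_\e = \{ z \in K : d>\e \}$ and $S_\e=K \setminus K_\e$. For continuous $f$ one has $\e^{-1} \int_{S_\e} f \to \int_{\partial K} f \, ds$. The inequality $Q(K_\e) \geq Q(K)$ therefore implies
\[
\frac{P(K_\e)}{P} \geq \Big( \frac{A(K_\e)}{A} \Big)^{\! 4} \frac{A}{\int_{K_\e} r^2} = 1 - \frac{\e}{A} \int_{\partial K} \psi \, ds + o(\e) .
\]
Each $v \in H^1_0(K_\e)$ satisfies $\int v = \int \nabla u \cdot \nabla v$, so that $P(K_\e) \leq 4 \int_{K_\e} |\nabla u|^2$ by Cauchy--Schwarz. Writing $\tau=P/A$, we deduce
\begin{equation} \label{layer}
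\int_{S_\e} |\nabla u|^2 \leq \frac{P-P(K_\e)}{4} \leq \frac{\e \tau}{4} \int_{\partial K} \psi \, ds + o(\e) .
\end{equation}

Test the torsion equation against $\chi \psi$, where $\chi=\min(1,d/\e)$:
\[
\int_K \chi \psi - \int_K \chi \nabla u \cdot \nabla \psi = \int_{S_\e} \psi \nabla u \cdot \nabla \chi \leq \Big( \frac{1}{\e} \int_{S_\e} \psi^2 \Big)^{\! 1/2} \Big( \frac{1}{\e} \int_{S_\e} |\nabla u|^2 \Big)^{\! 1/2} .
\]
We have $\int_K \psi=3A$ and $\int_K \nabla u \cdot \nabla \psi = 4\int_K u = P$. Letting $\e \to 0$ and using \eqref{layer} gives $3A-P \leq \frac12 \sqrt{\tau} \, F(K)$, that is,
\[
F(K) \geq 2A \, \frac{3-\tau}{\sqrt{\tau}} .
\]
The right side decreases with $\tau$, and $\tau = A^2 Q(K) \leq A^2/45$. The proposition follows.
\end{proof}

\section{\bf Replacing the boundary with segments}
\label{sec:straight}

Fix positive parameters $a,\alpha,\beta$, and always let $b=60/a$. Define
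\[
G(r) = a\psi + b\psi^2 , \qquad k(r) = \Big( \alpha + \frac{\beta}{r^2} \Big) \psi .
\]
Consider a line at distance $h>0$ from the origin, and on it a segment of length $w$ starting at the foot of the perpendicular. Assume $h^2+w^2 \leq 4$. The segment subtends the angle $\theta=\arctan(w/h)$ at the origin. The integral of $G-hk$ along it is
\begin{equation} \label{defJ}
J(h,w) = (a-\alpha h) \Big( c^2 w - \frac{w^3}{3} \Big) + b \Big( c^4 w - \frac{2c^2w^3}{3} + \frac{w^5}{5} \Big) - \beta (4\theta - hw) ,
\end{equation}
where $c=\sqrt{4-h^2}$.

The next proposition assigns one such segment to each dip of $\partial K$ toward the origin. The bookkeeping is the ``elder rule'' of persistent homology \cite{EH10}. Each segment is counted twice, once for each side of the dip.

\begin{proposition}[Straightening] \label{straight}
Let $K$ be as in Theorem~\ref{geometric}. There is an at most countable family of pairs $(h_j,w_j)$, depending only on $K$, with $h_j,w_j>0$ and $h_j^2+w_j^2 \leq 4$, such that
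\begin{equation} \label{master}
\sqrt{60} \, F(K) \leq 4\pi\beta - (\beta-2\alpha) A + \sum_j J(h_j,w_j)
\end{equation}
for every choice of parameters satisfying
\begin{equation} \label{circle}
G(r) \leq r k(r) , \qquad 0<r \leq 2 .
\end{equation}
If three members of the family equal $(1,\sqrt{3})$, then $K$ lies in an equilateral triangle inscribed in $\{ r=2 \}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the family.} Describe $\partial K$ in polar coordinates as $r=\rho(\varphi)$, where $\rho$ is positive and Lipschitz on the circle. For $\min \rho<r<\max \rho$, the set $\{ \rho<r \}$ is a union of disjoint open arcs. In each arc take the points where $\rho$ is least, and among them call the one with smallest angle in $[0,2\pi)$ the \emph{leader} of the arc.

A leader $\varphi$ at level $r$ is also a leader at every level in $(\rho(\varphi),r)$, since its arc only shrinks. In particular it is a leader at some rational level, and so there are at most countably many leaders $\varphi_j$. Let $h_j=\rho(\varphi_j)$, let $R_j$ be the supremum of the levels at which $\varphi_j$ is a leader, and put $w_j=(R_j^2-h_j^2)^{1/2}$. For all but countably many $r$, the arcs of $\{ \rho<r \}$ correspond bijectively to the indices with $h_j<r<R_j$. If $\rho$ is constant then the family is empty.

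By the area formula, almost every level set $\{ \rho=r \}$ is finite and consists of points at which $\rho'$ exists and is nonzero. These points are the endpoints of the arcs, two for each arc. It follows that $\sum_j (R_j-h_j) = \frac12 \int |\rho'| < \infty$.

\emph{Step 2: tangent lines.} Let $h(\varphi)=\rho^2/(\rho^2+\rho'^2)^{1/2}$ be the distance from the origin to the tangent line. At a level $r$ of the kind just described, we claim that
\begin{equation} \label{hbound}
h(\varphi) \geq h_j \quad \text{at both endpoints $\varphi$ of the arc led by $\varphi_j$.}
\end{equation}
By symmetry it suffices to treat the endpoint with $\rho'>0$. The outward normal there has angle $\varphi-\omega$, where $0<\omega<\pi/2$ and $h(\varphi)=r\cos \omega$. If $\varphi-\omega$ belongs to the arc, then $h(\varphi) \geq \rho(\varphi-\omega) \geq h_j$, as claimed.

Otherwise $\varphi_j=\varphi-\omega+\delta$ with $0<\delta<\omega$. The supporting line at $\varphi_j$ is perpendicular to the radius, because $\rho$ has a local minimum there. The supporting lines at $\varphi_j$ and $\varphi$ then give
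\[
r \cos(\omega-\delta) \leq h_j \qquad \text{and} \qquad h_j \cos \delta \leq r \cos \omega .
\]
Hence $\cos(\omega-\delta) \cos \delta \leq \cos \omega$, which contradicts the addition formula for the cosine. This proves \eqref{hbound}.

\emph{Step 3: comparison.} For $0<h<r$ put
\[
\Gamma(h,r) = \frac{r \big( G(r)-hk(r) \big)}{\sqrt{r^2-h^2}} .
\]
Condition \eqref{circle} gives $\Gamma \leq rk(r)$ and $\partial_h \Gamma = r(hG-r^2k)/(r^2-h^2)^{3/2} \leq 0$. Where $\rho'=0$ one has $h=\rho$, and so $G-hk \leq 0$. Where $\rho' \neq 0$ one has $(G-hk) \, ds = \Gamma(h,\rho) |\rho'| \, d\varphi$. By the area formula and \eqref{hbound},
\[
\int_{\partial K} (G-hk) \, ds \leq \int \sum_{\rho(\varphi)=r} \Gamma(h(\varphi),r) \, dr \leq 2 \sum_j \int_{h_j}^{R_j} \Gamma(h_j,r) \, dr = 2 \sum_j J(h_j,w_j) .
\]
The sum and integral may be interchanged because $\Gamma$ is bounded above for $r \geq \min \rho$ and $\sum (R_j-h_j)$ is finite.

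Since $h \, ds=\rho^2 \, d\varphi$, $\int \rho^2 \, d\varphi=2A$ and $\int \rho^4 \, d\varphi=4A$, we have
\[
\int_{\partial K} hk \, ds = 4\alpha A + \beta(8\pi-2A) .
\]
Also $\int_{\partial K} G \, ds \geq 2\sqrt{ab} \, F(K) = 2\sqrt{60} \, F(K)$. These facts prove \eqref{master}.

\emph{Step 4: three full chords.} Suppose $h_j=1$ and $R_j=2$ for three indices. For $1<r<2$, the supporting line at $\varphi_j$ shows that the arc led by $\varphi_j$ contains every angle at distance less than $\arccos(1/r)$ from $\varphi_j$. The three arcs are disjoint. Letting $r \to 2$, we see that the three leaders are $2\pi/3$ apart. Their supporting lines bound the required triangle.
\end{proof}

\section{\bf Estimates for a single segment}
\label{sec:segments}

We apply Proposition~\ref{straight} with the following parameters $(a,\alpha,\beta)$:
\begin{align*}
\mathsf{M}_0 & = (12, \, 40-64\pi/(3\sqrt{3}), \, 32) = (12, \, 1.3056\ldots, \, 32) , \\
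\mathsf{T}_\sigma & = (12, \, 4+\sigma, \, 32-\sigma) , \qquad 0 \leq \sigma \leq 3/4 ,
\end{align*}
and the six choices in Table~\ref{parameters}. Apart from $\mathsf{M}_0$, each choice comes with a threshold $t$, and for $\mathsf{T}_\sigma$ we take $t=1$. Call a pair $(h,w)$ \emph{long} if $w \geq th$, and \emph{short} otherwise.

\begin{table}[ht]
\begin{tabular}{c|cccc|r}
 & $a$ & $\alpha$ & $\beta$ & $t$ & $E$ \\ \hline
$\mathsf{M}_1$ & $12$ & $2.65$ & $29$ & $1$ & $3.81$ \\
$\mathsf{M}_2$ & $12$ & $5.5$ & $30.7$ & $0.85$ & $-10.90$ \\
$\mathsf{M}_3$ & $12$ & $10$ & $29$ & $0.85$ & $-18.28$ \\
$\mathsf{M}_4$ & $12.8$ & $3.62$ & $27.05$ & $0.85$ & $6.93$ \\
$\mathsf{M}_5$ & $13$ & $4.82$ & $25.29$ & $0.85$ & $9.90$ \\
$\mathsf{M}_6$ & $13.5$ & $7.55$ & $21.82$ & $0.85$ & $18.75$
\end{tabular}
\medskip
\caption{\label{parameters}Parameters, thresholds and bounds. All entries are exact.}
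\end{table}

\begin{proposition}[Bounds on $J$] \label{bounds}
The following hold for $h>0$, $w \geq 0$, $h^2+w^2 \leq 4$.
\begin{enumerate}
\item[(i)] For $\mathsf{M}_0$, one has $J \leq 0$.
\item[(ii)] For $\mathsf{M}_1,\dots,\mathsf{M}_6$, one has $J \leq 0$ on short pairs and $J \leq E$ on long pairs.
\item[(iii)] For $\mathsf{T}_\sigma$, one has $J \leq 0$ everywhere, and $J \leq J(1,\sqrt{3}) + 0.3 \sigma^2$ on long pairs. When $\sigma=0$, the latter inequality is strict except at $(1,\sqrt{3})$.
\end{enumerate}
Condition \eqref{circle} holds in every case.
\end{proposition}

To prove the proposition we reduce it to one-variable problems. Write $X=h^2+w^2$. Differentiating \eqref{defJ} gives
\begin{equation} \label{derivs}
J_w = (4-X) \Big( \alpha+\frac{\beta}{X} \Big) \big( \eta(X)-h \big) , \qquad J_h = w D(h,X) ,
\end{equation}
where
\begin{align*}
\eta(X) & = \frac{X(a+4b-bX)}{\alpha X+\beta} , \\
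D(h,X) & = \frac{8b}{3} h^3 + \frac{8\alpha}{3} h^2 - (2a+16b) h + \frac{4bh+\alpha}{3} X - 4\alpha + \beta + \frac{4\beta}{X} .
\end{align*}
For $h,X>0$, the function $D$ is convex in each variable separately. The function $\eta$ is strictly concave, since
\begin{equation} \label{etasecond}
-\eta'' = \frac{2\beta \big( b\beta+\alpha(a+4b) \big)}{(\alpha X+\beta)^3} = \frac{2(b+\alpha \eta')}{\alpha X+\beta} .
\end{equation}
By considering a discriminant, one sees for $H>0$ that
\begin{equation} \label{disc}
\eta \leq H \quad \text{provided} \quad (a+4b-\alpha H)^2 \leq 4b\beta H .
\end{equation}

\begin{lemma}[No interior maximum] \label{interior}
For each choice of parameters above, $J$ has no local maximum in the open quarter disk $\{ h,w>0, \ X<4 \}$.
\end{lemma}

\begin{proof}
Suppose there is a local maximum, at which $h=h_0$ and $X=X_0$. Then $h_0=\eta(X_0)$ and $D(h_0,X_0)=0$. At this point $J_{ww}$ and $J_{wh}$ are positive multiples of $\eta'(X_0)$ and $2h_0\eta'(X_0)-1$, respectively. The Hessian is negative semidefinite, which forces $\eta'(X_0)<0$. This last inequality is equivalent to $bX_0^2>\beta h_0$. By concavity, $\eta$ decreases on $[X_0,4]$. Hence
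\begin{equation} \label{location}
h_0 \geq \eta(4) = \frac{a}{\alpha+\beta/4} , \qquad X_0^2 > \frac{\beta h_0}{b} .
\end{equation}

\emph{The choices $\mathsf{M}_0,\mathsf{M}_1,\mathsf{M}_4,\mathsf{M}_5,\mathsf{M}_6$.} By \eqref{location}, and by \eqref{disc} with $H=1.5$, the point $(h_0,X_0)$ lies in the rectangle $[h_-,1.5] \times [X_-,4]$ specified below. The last row bounds $D$ from above at the four corners.
\[
\begin{array}{c|ccccc}
 & \mathsf{M}_0 & \mathsf{M}_1 & \mathsf{M}_4 & \mathsf{M}_5 & \mathsf{M}_6 \\ \hline
h_- & 1.28 & 1.2 & 1.2 & 1 & 1 \\
X_- & 2.8 & 2.6 & 2.6 & 2.2 & 2.2 \\
D \leq & -1.4 & -3.7 & -5.0 & -3.4 & -2.7
\end{array}
\]
Separate convexity gives $D<0$ on the whole rectangle, a contradiction.

\emph{The choices $\mathsf{T}_\sigma,\mathsf{M}_2,\mathsf{M}_3$.} Here $a=12$, $b=5$, $\alpha \geq 4$ and $\beta \geq 29$. Let $f(X)=D(\eta(X),X)$. Along the curve $h=\eta(X)$, the derivative of $J$ with respect to $X$ is $wf\eta'$. Maximality implies $f(X_0)=0$ and $f'(X_0) \geq 0$. We reach a contradiction by showing that $f''>0$ on $[X_0,4]$ and $f(4) \leq 0$.

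Treating $h$ and $X$ as the independent variables of $D$, we have
\[
f'' = \frac{8\beta}{X^3} + \frac{40}{3} \eta' + D_{hh} \, \eta'^2 + D_h \, \eta'' .
\]
The first term is at least $29/8$. Since $\eta \geq \eta(4)>0.69$, we have $D_{hh}=80\eta+16\alpha/3>76$. The two middle terms therefore sum to at least $-(20/3)^2/76>-0.6$. By \eqref{disc}, $\eta$ is at most $1.17$, $1.1$ and $0.91$ for $\mathsf{T}_\sigma$, $\mathsf{M}_2$ and $\mathsf{M}_3$, respectively. In each case it follows that
\[
D_h = 40\eta^2 + \frac{16\alpha}{3} \eta - 104 + \frac{20}{3} X < 8 .
\]
Also $0<-\eta'' \leq 10/29$ by \eqref{etasecond}. Thus $f'' > 29/8-0.6-80/29>0$.

Finally, put $h=\eta(4)$, so that $\alpha=12/h-\beta/4$. Substitution gives
\[
f(4) = \frac{2}{3} (4-h^2) \Big( \beta - 20h - \frac{12}{h} \Big) .
\]
For $\mathsf{M}_2$ and $\mathsf{M}_3$ we have $20h+12/h \geq 2\sqrt{240}>30.9>\beta$. For $\mathsf{T}_\sigma$ we have $h=16/(16+\sigma)$, and so $20h+12/h \geq 32-\sigma/2 \geq \beta$. Hence $f(4) \leq 0$.
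\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounds}]
As a function of the polar coordinates $(\sqrt{X},\theta)$, $J$ extends continuously to $[0,2] \times [0,\pi/2]$. It vanishes when $\theta=0$, it equals $-4\beta\theta$ when $X=0$, and it increases with $X$ when $\theta=\pi/2$. In view of Lemma~\ref{interior}, it remains only to examine the \emph{rim} $X=4$ and the \emph{ray} $w=th$. We call their intersection the \emph{junction}.

On the rim, \eqref{derivs} shows that the derivative of $J$ with respect to $h$ is $\sqrt{4-h^2}$ times
\begin{equation} \label{cubic}
D(h,4) = \frac{8b}{3} h^3 + \frac{8\alpha}{3} h^2 - \Big( 2a+\frac{32b}{3} \Big) h + 2\beta - \frac{8\alpha}{3} .
\end{equation}
On the ray, with $k_1=1+t^2/3$ and $k_2=1+2t^2/3+t^4/5$,
\begin{equation} \label{quintic}
J = t \big[ (4a+16b) h + (\beta-4\alpha) h^2 - k_1 (a+8b) h^3 + \alpha k_1 h^4 + bk_2 h^5 \big] - 4\beta \arctan t .
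\end{equation}
In both cases the derivative is positive at $h=0$ and has at most two positive zeros, by Descartes' rule of signs. So each restriction increases up to at most one interior local maximum, its \emph{peak}. On any interval to the right of the peak, it is largest at an endpoint. Note that $J=0$ at the end $h=2$ of the rim.

In all our cases the rim peak occurs at some $h \leq 1$, hence to the left of the junction. Consequently:
\begin{itemize}
\item on long pairs, $J$ is at most the largest of its values at the rim peak, the ray peak and the junction;
\item on short pairs, $J$ is at most the largest of $0$ and its values at the ray peak and the junction.
\end{itemize}
Part (ii) now follows from Table~\ref{values} in the appendix.

When $a=12$, formula \eqref{defJ} gives
\begin{equation} \label{Jtriangle}
J(1,\sqrt{3}) = 48\sqrt{3} - 2\sqrt{3} \, \alpha - \beta \Big( \frac{4\pi}{3}-\sqrt{3} \Big) .
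\end{equation}
For $\mathsf{M}_0$, the cubic \eqref{cubic} changes sign from positive to negative at $h=1$, and \eqref{Jtriangle} vanishes. Hence $J \leq 0$ on the rim, and therefore everywhere. This proves (i).

For $\mathsf{T}_\sigma$, put $h=1-x$ with $0 \leq x \leq 1$. Then
\[
D(h,4) = \frac{8}{3} x (6+19x-5x^2) - \sigma \Big( 2+\frac{8}{3} (2x-x^2) \Big) \geq 12x-2\sigma ,
\]
with equality at $x=0$. Thus the rim peak occurs where $0 \leq x \leq \sigma/6$. On that interval $\sqrt{4-h^2}<1.8$, and so the peak value exceeds $J(1,\sqrt{3})$ by at most
\[
1.8 \int_0^{\sigma/6} (2\sigma-12x) \, dx = 0.3\sigma^2 .
\]
By \eqref{Jtriangle}, $J(1,\sqrt{3})$ equals $-9.333\ldots$ for $\sigma=0$ and $-10.089\ldots$ for $\sigma=3/4$. Table~\ref{values} shows that $J<J(1,\sqrt{3})$ on the whole ray for these two values of $\sigma$. The same holds for intermediate values, because $J$ is affine in $\sigma$. Since $J(1,\sqrt{3})+0.3\sigma^2<0$, both inequalities in (iii) follow. When $\sigma=0$, a long pair giving equality can lie neither in the interior nor on the ray. Hence it is the rim peak $(1,\sqrt{3})$.

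In every case $J(h,0)=0$ and $J(h,w) \leq 0$ for small $w$. Therefore $G(h)-hk(h)=J_w(h,0) \leq 0$, which is \eqref{circle}.
\end{proof}

\section{\bf Proof of Theorem~\ref{geometric}}

Let $(h_j,w_j)$ be the family from Proposition~\ref{straight}. Multiplying the right side of \eqref{geomineq} by $\sqrt{60}$ gives $180\sqrt{3}-4A^2/\sqrt{3}$. So by \eqref{master} it suffices to find one choice of parameters for which
\begin{equation} \label{goal}
S := 4\pi\beta + \sum_j J(h_j,w_j) \ \leq \ Y(A) := 180\sqrt{3} + (\beta-2\alpha) A - \frac{4A^2}{\sqrt{3}} .
\end{equation}
Strict inequality in \eqref{goal} implies strict inequality in \eqref{geomineq}. Observe that $Y$ is concave. Also $A \leq 2\pi$, because $(\int \rho^2)^2 \leq 2\pi \int \rho^4$.

\subsection*{Case 1: $A>3\sqrt{3}$}
Use $\mathsf{M}_0$. Then $S \leq 128\pi$, while $Y(3\sqrt{3})=128\pi$ and $Y(2\pi)>405>128\pi$. By concavity, \eqref{goal} holds strictly.

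\subsection*{Case 2: $4.71 \leq A \leq 3\sqrt{3}$, and at least three pairs have $w_j \geq h_j$}
Write $A=3\sqrt{3}(1-\sigma/8)$. Then $0 \leq \sigma \leq 3/4$, and we use $\mathsf{T}_\sigma$. Keep three long pairs and discard the other terms, which are nonpositive. By Proposition~\ref{bounds}(iii) and \eqref{Jtriangle},
\[
S \leq 4\pi\beta + 3J(1,\sqrt{3}) + 0.9\sigma^2 = 216\sqrt{3} - 9\sqrt{3} \, \sigma + 0.9\sigma^2 ,
\]
whereas
\[
Y(A) = 216\sqrt{3} - 9\sqrt{3} \, \sigma + \frac{9\sqrt{3}}{16} \sigma^2 .
\]
Since $9\sqrt{3}/16>0.97$, inequality \eqref{goal} holds. It is strict unless $\sigma=0$ and the three pairs all equal $(1,\sqrt{3})$. In that event $K$ lies in an inscribed equilateral triangle, by Proposition~\ref{straight}. Both sets have area $3\sqrt{3}$, and so $K$ is that triangle.

\subsection*{Case 3: all remaining possibilities}
Let $N_t$ be the number of pairs with $w_j \geq th_j$. For $\mathsf{M}_1,\mathsf{M}_4,\mathsf{M}_5,\mathsf{M}_6$ the bound $E$ is positive, and Proposition~\ref{bounds}(ii) gives $S \leq 4\pi\beta+2E$ when $N_t \leq 2$. For $\mathsf{M}_2,\mathsf{M}_3$ the bound $E$ is negative, and $S \leq 4\pi\beta+3E$ when $N_t \geq 3$. Evaluating $Y$ at the endpoints of each interval below, we obtain:
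\[
\begin{array}{c|c|c|c|c}
\text{range of $A$} & \text{long pairs} & \text{choice} & S< & Y(A)> \\ \hline
{[4.7,\,5.2]} & N_1 \leq 2 & \mathsf{M}_1 & 372.05 & 372.14 \\
{[4,\,4.71]} & N_{0.85} \geq 3 & \mathsf{M}_2 & 353.09 & 353.32 \\
{[0,\,4]} & N_{0.85} \geq 3 & \mathsf{M}_3 & 309.59 & 310.81 \\
{[3.87,\,4.71]} & N_{0.85} \leq 2 & \mathsf{M}_4 & 353.79 & 353.84 \\
{[2.9,\,3.87]} & N_{0.85} \leq 2 & \mathsf{M}_5 & 337.61 & 337.73 \\
{[0,\,2.9]} & N_{0.85} \leq 2 & \mathsf{M}_6 & 311.70 & 311.76
\end{array}
\]
The first row completes the range $4.71 \leq A \leq 3\sqrt{3}$, and the other five cover $A \leq 4.71$. In each row \eqref{goal} is strict.

\medskip
Finally, the inscribed equilateral triangle has $A^2=27$, $\int_{\partial K} \psi \, ds=12\sqrt{3}$ and $\int_{\partial K} \psi^2 \, ds=144\sqrt{3}/5$. It therefore gives equality in \eqref{geomineq}.

\section{\bf Proof of Theorem~\ref{main} and Corollary~\ref{reverse}}

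\subsection*{Lower bound}
A minimizer of $Q$ exists by Lemma~\ref{existence}. By Proposition~\ref{necessary}, every minimizer, once normalized, satisfies the hypotheses of Theorem~\ref{geometric} together with the reverse of inequality \eqref{geomineq}. Hence every minimizer is an equilateral triangle, and the minimum equals $1/45$.

\subsection*{Upper bound}
The segments in $\partial K$ have at most countably many directions, so we may choose axes parallel to none of them. On each vertical chord, integration by parts about the midpoint and Cauchy--Schwarz give $(\int u \, dy)^2 \leq (\ell^3/12) \int u_y^2 \, dy$. Apply Cauchy--Schwarz in $x$, and then Lemma~\ref{chords}:
\[
\Big( \frac{P}{4} \Big)^{\! 2} I_x \leq \frac{I_x}{12} \int \ell^3 \int_K u_y^2 < \frac{A^4}{108} \int_K u_y^2 .
\]
Adding the same inequality with $x$ and $y$ exchanged yields $(P/4)^2 I<(A^4/108)(P/4)$, which says $Q<1/27$.

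For sharpness, let $K$ be an isosceles triangle with vertical base. Lower semicontinuity, the first inequality in \eqref{thin} and the equality case of Lemma~\ref{chords} give
\[
\liminf_{\e \to 0} Q(K,\e) \geq Q(K,0) \geq \frac{1}{27} .
\]

\subsection*{The corollary}
Triangles maximize the isotropic constant among convex plane domains. That is, the covariance matrix of the uniform probability measure on $K$ has determinant at most $A^2/108$; see Campi, Colesanti and Gronchi \cite{CCG99}. Choose an area-preserving linear image whose covariance matrix is a multiple of the identity. That image has $I \leq A^2/(3\sqrt{3})$. Theorem~\ref{main} gives $P \geq A^4/(45I) \geq \sqrt{3}A^2/15$, with strict inequality unless the image is an equilateral triangle.

\section{\bf Proof of Theorem~\ref{tone}}

Choose axes as in the proof of the upper bound. Lemma~\ref{chords} implies $(\sup \ell)^2 I_x<2A^3/9$. (Apart from strictness, this is the planar case of an inequality of Fradelizi \cite{F99}.) Let $v$ be a first eigenfunction with $\int_K v^2=1$. Wirtinger's inequality on vertical chords gives
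\[
\int_K v_y^2 \geq \frac{\pi^2}{(\sup \ell)^2} > \frac{9\pi^2}{2} \frac{I_x}{A^3} .
\]
Adding the corresponding inequality for horizontal chords proves the lower bound.

The isosceles triangle of height $1$ and base $\e$ has $A^3/I \sim 9\e^2/2$ as $\e \to 0$. For each $0<\delta<1$ it contains a rectangle with sides $\delta$ and $(1-\delta)\e$. Domain monotonicity therefore gives $\limsup \e^2 \lambda_1 \leq \pi^2$, and so the constant $9\pi^2/2$ is best possible.

Now take the equilateral triangle inscribed in $\{ r=2 \}$. It has $I=A=3\sqrt{3}$ and $\lambda_1=4\pi^2/9$, so that $\lambda_1A^3/I=12\pi^2$. Cut off a corner of area $\e A$ by a line parallel to the opposite side. Since $r^2=4-o(1)$ on the piece removed, the new domain has area $(1-\e)A$ and moment of inertia at most $(1-4\e+o(\e))A$. Thus $A^3/I$ is multiplied by at least $1+\e+o(\e)$. The eigenvalue does not decrease, and hence $\lambda_1A^3/I>12\pi^2$ for all small $\e>0$.

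\appendix

\section{\bf Values at the peaks and junctions}
\label{app}

Table~\ref{values} lists the numbers used in Proposition~\ref{bounds}. The rim peak is the first positive zero of the cubic \eqref{cubic}, and the ray peak is the first positive zero of the derivative of \eqref{quintic}. Each listed location $h$ is confirmed by a sign change of that polynomial, from positive at $h-0.001$ to negative at $h+0.001$.

The values on the ray come from \eqref{quintic}, with $h=2/\sqrt{1+t^2}$ at the junction. The values on the rim come from
\[
J = c^3 \Big( \frac{2(a-\alpha h)}{3} + \frac{8bc^2}{15} \Big) - \beta \Big( 4\arccos \frac{h}{2} - hc \Big) , \qquad c=\sqrt{4-h^2} .
\]
Within $0.001$ of each listed location, the second derivative of the relevant function has modulus less than $200$. Evaluating at the listed location instead of the exact peak therefore changes the value by less than $10^{-4}$. Every value of $J$ in the table is accurate to within $0.002$, while every comparison made with these values has a margin of at least $0.005$.

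\begin{table}[ht]
\begin{tabular}{c|cr|cr|r}
 & \multicolumn{2}{c|}{rim peak} & \multicolumn{2}{c|}{ray peak} & junction \\
 & $h$ & $J$ & $h$ & $J$ & $J$ \\ \hline
$\mathsf{T}_0$ & & & $1.210$ & $-9.413$ & $-9.485$ \\
$\mathsf{T}_{3/4}$ & & & $1.169$ & $-10.360$ & $-10.629$ \\
$\mathsf{M}_1$ & $0.810$ & $3.805$ & $1.134$ & $-0.054$ & $-2.460$ \\
$\mathsf{M}_2$ & $0.841$ & $-10.911$ & $1.192$ & $-11.271$ & $-10.948$ \\
$\mathsf{M}_3$ & $0.525$ & $-18.291$ & $1.017$ & $-19.816$ & $-19.448$ \\
$\mathsf{M}_4$ & $0.713$ & $6.920$ & $1.148$ & $-0.032$ & $-3.165$ \\
$\mathsf{M}_5$ & $0.597$ & $9.894$ & $1.097$ & $-0.037$ & $-4.179$ \\
$\mathsf{M}_6$ & $0.358$ & $18.740$ & $0.988$ & $-0.043$ & $-6.885$
\end{tabular}
\medskip
\caption{\label{values}Values of $J$. The rim peak for $\mathsf{T}_\sigma$ is estimated in the proof of Proposition~\ref{bounds}.}
\end{table}

\end{document}
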